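\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
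\newcommand{\rE}{\mathrm{E}}
\newcommand{\reg}{^{\mathrm{reg}}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\bar}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Integral points on del Pezzo surfaces with tigers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keel and McKernan proved that the smooth locus of a log terminal del Pezzo surface is rationally connected. Campana's conjecture predicts an arithmetic counterpart: integral points on this locus should be potentially dense. We prove this, also after removing an arbitrary finite set, for del Pezzo surfaces of any Picard rank and any index which have a tiger, except for those contracting onto a member of one explicit series with a point of type $\rE_8$. The surfaces without tigers form a bounded family. As a consequence, potential density for special smooth surfaces of negative logarithmic Kodaira dimension reduces to these two classes. We obtain similar results for del Pezzo orbifolds and for smooth loci of singular affine log Calabi--Yau surfaces.
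\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\Qb\subseteq \C$. By a \emph{del Pezzo surface} we mean a projective surface $X$ with log terminal singularities such that $-K_X$ is ample. Keel and McKernan \cite{KM99} proved that its smooth locus $X\reg$ is rationally connected. So $X\reg$ is special in the sense of Campana, and a conjecture of his \cite{Cam11} predicts that its integral points are potentially dense. Rational points are easy to find, since $X$ is rational. The problem is to find enough of them whose reductions miss the singular points at all primes outside a fixed finite set.

On the minimal resolution this means integrality with respect to the whole exceptional divisor $D$, which can have arbitrarily many components. The classical method of Beukers \cite{Beu95} and Hassett--Tschinkel \cite{HT01} needs a $\P^1$-fibration whose fibers meet $D$ at most twice. The least value of $F\cdot D$ over fibers $F$ of all $\P^1$-fibrations is the \emph{height} $\height(X)$, introduced by Palka and Pe{\l}ka \cite{PP24}. Their classification contains infinite series of surfaces of height $3$ and $4$, to which this method does not apply directly. In this article we treat such surfaces by alternating birational contractions with abelian covers.

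\subsection{Density and punctures}

An \emph{orbifold divisor} is a $\Q$-divisor $\Delta=\sum_i(1-\frac{1}{m_i})\Delta_i$, where the $\Delta_i$ are distinct prime divisors and the $m_i\geq 2$ are integers. The reader interested only in smooth loci may take $\Delta=0$ throughout.

\begin{definition}[Density]\label{def:dense}
Let $\Delta$ be an orbifold divisor on a smooth quasi-projective variety $U$. Choose a number field $K$, a finite set $S$ of its places containing the infinite ones, and a smooth separated model $\cU$ of finite type over $R=\cO_{K,S}$ to which the $\Delta_i$ extend.
\begin{enumerate}
\item A point $P\in \cU(R)$ is \emph{$\Delta$-integral} if $P_K\notin\Supp\Delta$ and each divisor $P^{*}\Delta_i$ on $\Spec R$ is divisible by $m_i$.
\item The pair $(U,\Delta)$ is \emph{potentially dense} if, for some choice as above, its $\Delta$-integral points are Zariski dense in $U$.
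\item A surface pair $(U,\Delta)$ is \emph{robustly dense} if $(U\setminus \Sigma,\Delta)$ is potentially dense for every finite set $\Sigma\subseteq U$.
\end{enumerate}
We omit $\Delta$ when it is zero.
\end{definition}

Any two models become isomorphic after enlarging $K$ and $S$, and such an enlargement preserves $\Delta$-integrality. So the choice of the model does not matter. Robust density is a version of the arithmetic puncturing problem \cite[Problem 2.13]{HT01}. We need it even for surfaces without punctures, because it passes from a surface to any of its blowups.

\subsection{Smooth loci of del Pezzo surfaces}

\begin{definition}[Tiger, see \cite{KM99}]\label{def:tiger}
A \emph{del Pezzo orbifold} is a projective klt surface pair $(X,\Delta)$ such that $\Delta$ is an orbifold divisor and $-(K_X+\Delta)$ is ample. It \emph{has a tiger} if there is a $\Q$-divisor $B\geq \Delta$ such that $K_X+B\equiv 0$ and $(X,B)$ is not klt.
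\end{definition}

For example, $X$ has a tiger if $|-K_X|\neq\emptyset$. Del Pezzo surfaces and orbifolds without tigers, also called \emph{exceptional}, form a bounded family \cite[Theorems 1.3, 1.11]{Bir19}. The surfaces of rank one without tigers are described in \cite{KM99,Lac24}. Apart from them, only the following series escapes our method.

\begin{example}[The surfaces $X_{a,b}$]\label{ex:Xab}
Let $\bar{Y}$ be a canonical del Pezzo surface of rank one and type $\rE_8$, and let $\bar{T}\subseteq \bar{Y}\reg$ be a nodal member of $|-K_{\bar Y}|$. This pair is unique up to an isomorphism, see \cite[\S 1.4]{PP24}. Fix coprime integers $a,b\geq 1$. Perform the weighted blowup of the node, with weights $a,b$ for the equations of its two branches, and let $L$ be the exceptional curve. The proper transform of $\bar{T}$ has self-intersection $1-(a+b)^2/ab<0$ and contracts to a cyclic quotient singularity. The resulting surface $X_{a,b}$ is del Pezzo of rank one. It satisfies $-K_{X_{a,b}}\sim L$ and $X_{a,b}\setminus L\cong \bar{Y}\setminus\bar{T}$.

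In the language of \cite{PP24}, these are the log terminal surfaces with descendant $(\bar Y,\bar T)$. By \cite[Lemma 6.3]{PP24} we have $\height(X_{a,b})\leq 2$ if $a+b\leq 4$.
\end{example}

We call a del Pezzo surface of rank one \emph{excluded} if it has no tiger or is isomorphic to $X_{a,b}$ with $a+b\geq 5$.

\begin{theoremA}[Integral points on smooth loci]\label{thm:A}
Let $X$ be a del Pezzo surface of any Picard rank. Then $X\reg$ is robustly dense in each of the following cases.
\begin{enumerate}
\item\label{item:A-ht} We have $\height(X)\leq 2$.
\item\label{item:A-tiger} The surface $X$ has a tiger, and there is no birational morphism $X\to X_{a,b}$ with $a+b\geq 5$ which is an isomorphism over $X_{a,b}\setminus L$. In particular, this holds if $X$ has a tiger and no singular point of type $\rE_8$.
\item\label{item:A-all} There is no birational morphism from $X$ onto an excluded surface.
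\end{enumerate}
\end{theoremA}

Thus the conjecture holds for all but a bounded family of del Pezzo surfaces without points of type $\rE_8$. The surfaces classified in \cite{PP24} have tigers by Remark 7.1 loc.\ cit. So Theorem \ref{thm:A} covers all the log terminal ones other than $X_{a,b}$ with $a+b\geq 5$.

Let $p\colon U\to C$ be a dominant morphism from a smooth surface to a smooth projective curve, with connected general fiber. For $c\in C$ let $m_c$ be the least multiplicity of a component of $p^{*}c$, with $m_c=\infty$ if the fiber is empty. We say that $p$ has a \emph{special base} if
\begin{equation}\label{eq:special}
2g(C)-2+\sum_{c\in C}\Big(1-\frac{1}{m_c}\Big)\leq 0.
\end{equation}
If $U$ is special in the sense of Campana, then every such $p$ has a special base.

\begin{corollary}[Negative Kodaira dimension]\label{cor:kappa}
Let $U$ be a smooth quasi-projective surface with $\bar\kappa(U)=-\infty$. Assume that every morphism $p\colon U\to C$ as above has a special base. Let $(Z,D)$ be a log smooth completion of $U$. Then $U$ is robustly dense, unless some birational morphism from $Z$ onto an excluded surface contracts $D$.
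\end{corollary}

\begin{remark}[What remains open]\label{rem:open}
We do not prove Campana's conjecture for all del Pezzo surfaces. The smooth loci of the excluded surfaces are expected to be robustly dense, too. By Corollary \ref{cor:kappa}, this expectation is equivalent to potential density for all special smooth surfaces of negative logarithmic Kodaira dimension.
\end{remark}

\subsection{Orbifolds and affine log Calabi--Yau surfaces}

Let $(X,\Delta)$ be a klt surface pair with an orbifold divisor. Its analytic germ at a point $x$ is the quotient of $(\C^2,0)$ by a finite group $G_x\subseteq \mathrm{GL}_2(\C)$, with branch divisor $\Delta$. We call $G_x$ the \emph{local group} of $x$. It is solvable unless its image in $\mathrm{PGL}_2(\C)$ is the icosahedral group. In that case we call $x$ \emph{icosahedral}.

\begin{theoremA}[Del Pezzo orbifolds]\label{thm:B}
Let $(X,\Delta)$ be a del Pezzo orbifold which has a tiger and no icosahedral points. Then $(X\reg,\Delta)$ is robustly dense.
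\end{theoremA}

This gives primitive solutions of quasi-homogeneous equations.

\begin{corollary}[Threefold cones]\label{cor:cones}
Let $A=\bigoplus_{n\geq 0}A_n$ be a finitely generated normal graded domain of dimension $3$, with $A_0=\Qb$. Assume that $\Spec A$ is klt and is smooth away from its vertex $o$. If the quotient orbifold $(\Spec A\setminus\{o\})/\G_m$ has a tiger, then $\Spec A\setminus\{o\}$ is potentially dense.
\end{corollary}

Both theorems rest on the following result about affine surfaces.

\begin{theoremA}[Affine surfaces]\label{thm:C}
Let $Y$ be a normal projective surface, $\Delta$ an orbifold divisor and $T$ a reduced divisor on $Y$. Put $W=Y\setminus T$. Assume that
\begin{equation}\label{eq:H}
\parbox{.85\textwidth}{the pair $(Y,\Delta+T)$ is log canonical, and is klt on $W$; the divisor $T$ is the support of an effective ample divisor; and $-(K_Y+\Delta+T)$ is nef.}
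\end{equation}
If $(W,\Delta)$ has no icosahedral points, then $(W\reg,\Delta)$ is robustly dense.
\end{theoremA}

\begin{corollary}[Kodaira dimension zero]\label{cor:kappa0}
Let $W$ be a normal affine surface with quotient singularities, none of them icosahedral. If $\bar\kappa(W\reg)=0$, then $W\reg$ is robustly dense.
\end{corollary}

The proof of Theorem \ref{thm:C}, given in Section \ref{sec:affine}, goes as follows. Contracting curves only shrinks $W$, so the main case is $\rho(Y)=1$. Then the class group of $W$ is finite. The Picard lattice of a rational surface is unimodular, which forces this group to detect every singular point with a solvable local group. So an abelian cover makes all nontrivial local groups smaller at once. It may raise the Picard rank, so we contract again and repeat. Section \ref{sec:icosahedral} deals with icosahedral points. In Section \ref{sec:tigers} we use a tiger to find in $X$ either a suitable fibration or an open subset satisfying \eqref{eq:H}.

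\section{Preliminaries}

\subsection{Surfaces of Fano type}\label{sec:FT}

We use the standard terminology of the Minimal Model Program, see \cite{Kol13}. A normal projective surface $Y$ is \emph{of Fano type} if there is a klt pair $(Y,\Theta)$ with $-(K_Y+\Theta)$ nef and big. Such a surface is rational, klt and $\Q$-factorial. Its cone of curves is polyhedral, and every extremal ray can be contracted. If $\rho(Y)\geq 2$, the contraction is either birational onto a surface of Fano type, or a $\P^1$-fibration. The second case occurs only if $\rho(Y)=2$.

\begin{lemma}[Anti-canonical boundaries]\label{lem:anticanonical}
Let $Y$ be of Fano type and let $T\in|-K_Y|$ be a connected divisor such that $(Y,T)$ is log canonical. Let $\pi\colon Z\to Y$ be the minimal resolution of the singular points lying on $T$, and let $T_Z$ be the reduced preimage of $T$. Then $K_Z+T_Z=\pi^*(K_Y+T)\sim 0$, and $T_Z$ is a smooth elliptic curve or a cycle of rational curves (possibly a single nodal one).
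\end{lemma}
\begin{proof}
Write $\pi^{*}(K_Y+T)=K_Z+T'$. The divisor $T'$ is integral, with coefficients at most $1$. Since $K_Z$ is $\pi$-nef, the negativity lemma shows that $T'$ is effective with support $\pi^{-1}(T)$. So $T'=T_Z$. It is a connected curve with at most nodes, and its dualizing sheaf is trivial by adjunction.
\end{proof}

\subsection{Orbifold morphisms}

Let $U$ and $V$ be smooth. An \emph{orbifold morphism} $g\colon V\to (U,\Delta)$ is a morphism such that $g(V)\not\subseteq\Supp\Delta$ and each $g^{*}\Delta_i$ is divisible by $m_i$.

\begin{lemma}[Descent of density]\label{lem:descent}
A surface pair $(U,\Delta)$ is robustly dense if its restriction to a dense open subset is robustly dense. The same holds if there is a quasi-finite orbifold morphism $g\colon V\to(U,\Delta)$ from a robustly dense surface $V$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, let $\Sigma\subseteq U$ be finite. Then $g^{-1}(\Sigma)$ is finite. After enlarging $K$ and $S$, the morphism $V\setminus g^{-1}(\Sigma)\to U\setminus \Sigma$ and the equalities $g^{*}\Delta_i=m_iE_i$ extend to smooth models. So $g$ maps integral points off $\bigcup_i E_i$ to $\Delta$-integral points.
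\end{proof}

\begin{lemma}[Rational curves]\label{lem:curves}
Let $(X,\Delta)$ be a del Pezzo orbifold, let $\Sigma\subseteq X$ be finite, and let $\Omega\subseteq X\times X$ be open and dense. There is an orbifold morphism $\sigma\colon \P^1\to (X\reg\setminus \Sigma,\Delta)$ with $(\sigma(0),\sigma(\infty))\in \Omega$.
\end{lemma}
\begin{proof}
In characteristic zero a smooth rationally connected variety contains a very free rational curve. A general deformation of this curve joins two general points and misses any given closed subset of codimension two \cite[II.3.7]{Kol96}. These conditions are open, so they can be met over $\Qb$. If $\Delta=0$, then $X\reg$ is rationally connected by \cite{KM99}, and we are done.

In general, put $H=-(K_X+\Delta)$. The coefficient of $\Delta_i$ in $H$ has denominator exactly $m_i$. Let $Q=\Proj\big(\bigoplus_{n\geq 0}H^0(X,\lfloor nH\rfloor)[s]\big)$, with $\deg s=1$, be the projective orbifold cone. It is a klt threefold, and $-K_Q\sim_{\Q}2\{s=0\}$ is ample. Away from the vertex there is a projection $Q\to X$ with one-dimensional fibers, under which $\Delta_i$ pulls back to $m_i$ times a divisor, see \cite{Kol04}. By a theorem of Xu \cite[Corollary 1.2]{Xu26}, the smooth locus of every klt Fano variety is rationally connected. So we can take the projection of a general very free curve in $Q\reg$ which misses the vertex and the fibers over $\Sigma\cup\Sing X$.
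\end{proof}

\subsection{Fibrations and integral points}

We call a curve with an orbifold divisor \emph{toral} if it is isomorphic to one of
\[
\G_m,\qquad \A^1,\qquad \big(\A^1,(1-\tfrac1m)[0]\big),\qquad \big(\A^1,\tfrac12[0]+\tfrac12[1]\big).
\]
Nonzero coefficients of $\Delta$ are at least $\frac12$. So for a reduced divisor $T$ and a general fiber $F$ of a $\P^1$-fibration,
\begin{equation}\label{eq:toral}
\text{if } T\cdot F\geq 1 \text{ and } (\Delta+T)\cdot F\leq 2, \text{ then } (F\setminus T,\Delta|_{F}) \text{ is toral.}
\end{equation}
The next lemma is a version of the conic bundle method of \cite{Beu95,HT01}. The congruence argument in its proof is also used in \cite{MZ18}.

\begin{lemma}[Toral fibrations]\label{lem:toral}
Let $\Delta$ be an orbifold divisor on a smooth surface $U$. Let $p\colon U_0\to C$ be a morphism from a dense open subset of $U$ to a curve, with toral general fiber. Assume that for every finite $\Sigma\subseteq U$ there is an orbifold morphism $\sigma\colon \G_m\to (U\setminus \Sigma,\Delta)$ whose image meets $U_0$ and is not contracted by $p$. Then $(U,\Delta)$ is robustly dense.
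\end{lemma}
\begin{proof}
Fix $\Sigma$ and $\sigma$. Choose a totally imaginary number field $K$ of degree at least $4$ over which all the data are defined. Choose $S$ and a model $\cU$ of $U\setminus\Sigma$ over $R=\cO_{K,S}$ so that $\sigma$ and the divisibility of each $\sigma^{*}\Delta_i$ extend over $R$. Then $\sigma(u)$ is $\Delta$-integral for almost all $u\in R^{\times}$. So there are infinitely many toral fibers $F$, defined over $K$ and disjoint from $\Sigma$, which contain a $\Delta$-integral point $P$. It is enough to show that each of them contains infinitely many.

There is a one-dimensional $K$-torus $G$ and a nonconstant orbifold morphism $\gamma\colon G\to(F,\Delta|_F)$ over $K$ with $\gamma(1)=P$. Indeed, a form of the curve $\G_m$ with a $K$-point is a torus. In the other cases $F\cong\A^1_K$. If $F$ has at most one marked point, of multiplicity $m\geq 1$, we choose a coordinate $x$ vanishing there and not at $P$, and we put $\gamma(u)=x(P)u^m$. If it has two, given by $q(x)=0$, we let $G$ be the conic $y^2=q(x)/q(x(P))$ with origin $(x(P),1)$.

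The torus $G$ is $\G_m$ or the norm one torus of a quadratic extension $K'/K$. Let $\Lambda\subseteq G(K)$ be $\cO_K^{\times}$ or the group of norm one units of $\cO_{K'}$, respectively. By Dirichlet's theorem and our choice of $K$, the group $\Lambda$ is infinite. Choose a finite $S'\supseteq S$ such that $\gamma$ and the divisibility of each $\gamma^{*}\Delta_i$ extend to the standard model of $G$ over $\cO_{K,S'}$. Then, for $g\in\Lambda$ outside the finite set $\gamma^{-1}(\Supp\Delta)$, the point $\gamma(g)$ satisfies the conditions of Definition \ref{def:dense} at all $v\notin S'$.

For $v\in S'\setminus S$, the conditions at $v$ hold for all $g$ in a $v$-adic neighborhood of $1\in G(K_v)$, since they hold for $P\notin\Supp\Delta$. This neighborhood contains an open subgroup, and $\Lambda$ lies in a compact subgroup of $G(K_v)$. So the conditions at all $v\in S'\setminus S$ hold on a subgroup of finite index in $\Lambda$, as needed.
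\end{proof}

Every toral curve receives a nonconstant orbifold morphism from $\G_m$. So Lemmas \ref{lem:curves} and \ref{lem:toral} give the following criteria.

\begin{corollary}\label{cor:criteria}
A surface pair $(U,\Delta)$ is robustly dense in each of the following cases.
\begin{enumerate}
\item\label{item:two} It has two different fibrations with toral general fibers. For example, $\G_m^2$ is robustly dense.
\item\label{item:one} We have $U=X\reg$ for a del Pezzo orbifold $(X,\Delta)$, and a dense open subset of $U$ has a fibration with toral general fiber.
\end{enumerate}
\end{corollary}

For $\A^1$-fibrations no multisection is needed.

\begin{lemma}[$\A^1$- and $\P^1$-fibrations]\label{lem:A1}
Let $p\colon U\to C$ be a morphism from a smooth surface to a smooth projective curve, with general fiber $\A^1$ or $\P^1$. If $p$ has a special base, then $U$ is robustly dense.
\end{lemma}
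\begin{proof}
By \eqref{eq:special}, there is a curve $M$, equal to $\G_m$ or elliptic, and a nonconstant morphism $M\to C$ which omits the points with $m_c=\infty$ and whose ramification indices over every other $c$ are divisible by $m_c$. Indeed, if $C=\P^1$ and at most two of the $m_c$ exceed $1$, we remove two points from $C$. Otherwise the orbifold curve has a finite orbifold \'etale cover by $\P^1\supseteq\G_m$, by $\G_m$, or by an elliptic curve.

Let $V$ be the smooth locus of the normalization of $U\times_C M$. Then $V\to U$ is quasi-finite, and every fiber of $V\to M$ has a component of multiplicity one. Complete $V$ to a smooth surface with a proper $\P^1$-fibration over $M$. In each degenerate fiber choose a component of multiplicity one which meets $V$, and contract the others. This shows that $V$ contains the complement of a finite set in an $\A^1$-bundle $N\to M$, namely a $\P^1$-bundle with a section removed. By Lemma \ref{lem:descent}, it remains to prove that $N\setminus\Sigma$ is potentially dense for every finite $\Sigma\subseteq N$.

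Choose $R=\cO_{K,S}$ to be a principal ideal domain whose residue fields have more than $\#\Sigma$ elements. Enlarging it, we can assume that $N\to M$ and the points of $\Sigma$ extend over $R$, and that $M(R)$ is infinite. Take $t\in M(R)$ not lying under a point of $\Sigma$. The fiber over $t$ is isomorphic to $\A^1_R$. It meets the closure of $\Sigma$ over finitely many primes, in at most $\#\Sigma$ points over each. By the Chinese remainder theorem, infinitely many points of $\A^1(R)$ avoid all of them.
\end{proof}

\section{Affine surfaces}\label{sec:affine}

In this section we prove Theorem \ref{thm:C}. Let $(Y,\Delta,T)$ satisfy \eqref{eq:H}, and let $H$ be an effective ample divisor with support $T$. For small $\varepsilon>0$ the pair $(Y,\Delta+T-\varepsilon H)$ is klt and its log canonical divisor is anti-ample. So $Y$ is of Fano type. Moreover, $T$ is connected and $W=Y\setminus T$ is affine. Since $Y$ is rational, $\Cl(Y)$ is finitely generated of rank $\rho(Y)$. Therefore,
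\begin{equation}\label{eq:finite}
\text{if }\rho(Y)=1,\text{ then }\Cl(W)\text{ is finite.}
\end{equation}
We denote by $\nu(Y,\Delta,T)$ the largest order of a local group of $(W,\Delta)$. It equals $1$ exactly when $W$ is smooth and $\Delta=0$.

\subsection{Contractions and covers}

\begin{lemma}[Contractions]\label{lem:contract}
Let $(Y,\Delta,T)$ satisfy \eqref{eq:H}, and let $\varphi\colon Y\to Y_1$ be a birational extremal contraction. Then $(Y_1,\varphi_*\Delta,\varphi_*T)$ satisfies \eqref{eq:H}, and $\varphi^{-1}$ embeds $Y_1\setminus\varphi_*T$ as an open subset of $W$.
\end{lemma}
\begin{proof}
Let $E$ be the contracted curve. Since $H\cdot E>0$ and $E^2<0$, it meets a component of $T$ other than $E$. So $\varphi(E)\in\varphi_*T$, which gives the open embedding. On $\Q$-factorial surfaces, birational pushforward preserves ampleness and nefness. The new pair is log canonical by the negativity lemma, because $(K_Y+\Delta+T)\cdot E\leq 0$.
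\end{proof}

\begin{lemma}[Global divisors detect solvable points]\label{lem:detect}
Let $y$ be a singular point of a rational projective klt surface $Y$. If the local group $G_y$ is solvable, then some Weil divisor on $Y$ is not Cartier at $y$.
\end{lemma}
\begin{proof}
Let $\tilde{Y}\to Y$ be the minimal resolution, and let $\Lambda\subseteq\Pic\tilde{Y}$ be spanned by the exceptional curves over $y$. Suppose that every Weil divisor is Cartier at $y$. Then every divisor on $\tilde Y$ differs by an element of $\Lambda$ from one which is trivial near these curves. Hence $\Pic \tilde Y=\Lambda\oplus\Lambda^{\perp}$. The lattice $\Pic\tilde{Y}$ is unimodular, so $\Lambda$ is unimodular, too. But the absolute value of the discriminant of $\Lambda$ is the order of the first homology group of the link of $y$, which is the abelianization of $G_y$. This is a contradiction, as $G_y$ is nontrivial and solvable.
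\end{proof}

\begin{proposition}[Covers]\label{prop:cover}
Let $(Y,\Delta,T)$ satisfy \eqref{eq:H}. Assume that $\rho(Y)=1$, that $\nu(Y,\Delta,T)>1$, and that $(W,\Delta)$ has no icosahedral points. Then there is a finite morphism $g\colon Y'\to Y$ such that the following hold, where $T'$ is the reduced preimage of $T$ and $W'=Y'\setminus T'$.
\begin{enumerate}
\item\label{item:cover-orb} Each $g^{*}\Delta_i$ is divisible by $m_i$ on $g^{-1}(W\reg)$.
\item\label{item:cover-H} The triple $(Y',0,T')$ satisfies \eqref{eq:H}, and $W'$ has no icosahedral points.
\item\label{item:cover-nu} We have $\nu(Y',0,T')<\nu(Y,\Delta,T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For every singular point of $W\setminus\Supp\Delta$, use Lemma \ref{lem:detect} to choose a Weil divisor on $W$ which is not Cartier there. Let $E_1,\dots,E_s$ be these divisors together with all $\Q$-divisors $\frac{1}{m_i}\Delta_i|_W$. By \eqref{eq:finite} there are an integer $n\geq 1$ and rational functions $f_j$ with $\dv f_j=nE_j$ on $W$. Let $Y'$ be the normalization of $Y$ in the field obtained by adjoining all $f_j^{1/n}$.

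The ramification index of $g$ over a prime divisor of $W$ is the least common denominator of its coefficients in $E_1,\dots,E_s$. This is $m_i$ for $\Delta_i$ and $1$ for all the other prime divisors. We get \ref{item:cover-orb} and the equality
\[
K_{Y'}+T'=g^{*}(K_Y+\Delta+T),
\]
so $(Y',0,T')$ satisfies \eqref{eq:H}. It also follows that for $y'\in W'$ and $y=g(y')$, the local group $G_{y'}$ is a subgroup of $G_y$, whose index is the local degree of $g$ at $y'$. This proves \ref{item:cover-H}.

For \ref{item:cover-nu} we show that $g$ is not \'etale at $y'$ whenever $G_y$ is nontrivial. If $y\in\Delta_i$, this holds because $g$ ramifies along every divisor over $\Delta_i$. Otherwise $y$ is singular, and some Weil divisor $E_j$ is not Cartier at $y$. But $g^{*}E_j=\dv f_j^{1/n}$ is Cartier on $W'$, and being Cartier descends along \'etale morphisms.
\end{proof}

\subsection{The smooth case}

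\begin{lemma}\label{lem:smooth}
Let $(Y,0,T)$ satisfy \eqref{eq:H}. If $\rho(Y)=1$ and $W$ is smooth, then $W$ is robustly dense.
\end{lemma}
\begin{proof}
The divisor $-(K_Y+T)$ is ample or numerically trivial.

\smallskip
\noindent\textbf{Case 1: $-(K_Y+T)$ is ample.} Then $\bar\kappa(W)=-\infty$. By the theorem of Fujita and Miyanishi--Sugie, see \cite{Miy01}, the smooth affine surface $W$ has a morphism $p\colon W\to C$ to a smooth projective curve, with general fiber $\A^1$.

Let $E$ be a component of a fiber. By \eqref{eq:finite}, a multiple of $E$ is the divisor of a regular function $f$. This function has no zeros on a general fiber, so it is constant there. Thus $f$ is pulled back from $C$, and $E$ is the support of the whole fiber. So all nonempty fibers are irreducible.

Suppose that the base of $p$ is not special. Then there is a finite cover $C'\to C$ with $g(C')\geq 1$ whose ramification index equals $m_c$ over every $c\in p(W)$. As the fibers are irreducible, the normalization $W'$ of $W\times_C C'$ is \'etale over $W$, by Abhyankar's lemma and purity of the branch locus. The normalization $Y'$ of $Y$ in $W'$, with the reduced preimage of $T$, satisfies \eqref{eq:H}. So $Y'$ is rational. This is impossible, because $Y'$ dominates $C'$. Hence Lemma \ref{lem:A1} applies.

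\smallskip
\noindent\textbf{Case 2: $K_Y+T\equiv 0$.} The class of $K_Y+T$ is torsion in $\Cl(Y)$. The associated cyclic cover is \'etale over $W$. By Lemma \ref{lem:descent} we can pass to this cover, dropping the condition $\rho(Y)=1$, and assume that $K_Y+T\sim 0$. Let $(Z,T_Z)$ be as in Lemma \ref{lem:anticanonical}. Then $Z$ is a smooth rational surface and $Z\setminus T_Z=W$.

Assume that $T_Z$ is a cycle. By \cite[Proposition 1.3]{GHK15}, after some blowups of nodes of the boundary, $(Z,T_Z)$ is obtained from a toric pair by blowing up points on the toric boundary. So $W$ contains $\G_m^2$, and we are done by Corollary \ref{cor:criteria}\ref{item:two}.

Assume that $T_Z$ is smooth. Then $Z=Y$ is a smooth del Pezzo surface. By Lemma \ref{lem:contract} we can assume that $Y$ is $\P^1\times\P^1$ or $\P^2$. In the first case the two projections have toral general fibers on $W$, so Corollary \ref{cor:criteria}\ref{item:two} applies. In the second case, following \cite{Beu95}, we pass to the triple cover branched along $T$. It is a smooth cubic surface with a smooth hyperplane section. It contracts onto $\P^1\times\P^1$, which brings us to the first case.
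\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

We argue by induction on $\nu=\nu(Y,\Delta,T)$. A birational extremal contraction replaces $W$ by an open subset, see Lemma \ref{lem:contract}. So it does not increase $\nu$ and creates no icosahedral points in $W$. By Lemma \ref{lem:descent} we can assume that $Y$ has no such contraction.

If $\rho(Y)\geq 2$, then $\rho(Y)=2$ and $Y$ has two $\P^1$-fibrations. A general fiber $F$ of either one misses $\Sing Y$. By \eqref{eq:H} it satisfies $T\cdot F\geq 1$ and $(\Delta+T)\cdot F\leq 2$. We conclude by \eqref{eq:toral} and Corollary \ref{cor:criteria}\ref{item:two}.

Assume that $\rho(Y)=1$. If $\nu=1$, we apply Lemma \ref{lem:smooth}. If $\nu>1$, let $g\colon Y'\to Y$ be as in Proposition \ref{prop:cover}. By induction $(W')\reg$ is robustly dense. So is the complement of the finite set $g^{-1}(\Sing W)$ in it. On this complement $g$ is a quasi-finite orbifold morphism to $(W\reg,\Delta)$, so Lemma \ref{lem:descent} ends the proof. \qed

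\begin{proof}[Proof of Corollary \ref{cor:kappa0}]
Choose a completion $(Y,T)$ of $W$ which is log smooth along $T$. Since $W$ is affine, $T$ supports an effective ample divisor. Since $W$ is klt, we have $\kappa(K_Y+T)=\bar\kappa(W\reg)=0$. Run a $(K_Y+T)$-MMP. As in the proof of Lemma \ref{lem:contract}, each step replaces $W$ by an open subset, and the boundary still supports an ample divisor. By abundance, the MMP ends with $K_Y+T\equiv 0$. Now apply Theorem \ref{thm:C}.
\end{proof}

\section{Icosahedral points}\label{sec:icosahedral}

In this section $(Y,0,T)$ satisfies \eqref{eq:H} and $\rho(Y)=1$. We allow $W=Y\setminus T$ to have icosahedral points.

\begin{lemma}[Open del Pezzo surfaces]\label{lem:open}
If $-(K_Y+T)$ is ample, then $W\reg$ is robustly dense.
\end{lemma}
\begin{proof}
We have $\bar\kappa(W\reg)=-\infty$, and the boundary of a log smooth completion of $W\reg$ is not negative definite. By the theorem of Miyanishi--Tsunoda \cite{MT84}, see also \cite[Chapter 2, \S 5]{Miy01}, one of the following holds. Either $W\reg$ contains a cylinder $C\times\A^1$ as an open subset, or it contains the complement of a finite set in $(\A^2\setminus\{0\})/G$, for a finite group $G\subseteq \mathrm{GL}_2$ acting freely off the origin.

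A normal affine surface containing a cylinder has only cyclic quotient singularities \cite{Miy81}. So in the first case Theorem \ref{thm:C} applies. In the second case we use Lemma \ref{lem:descent}, since $\A^2$ is robustly dense.
\end{proof}

\begin{proposition}[The Calabi--Yau case]\label{prop:E8}
Assume that $K_Y+T\equiv 0$ and that $W$ has an icosahedral point $y$. Then there is a canonical del Pezzo surface $\bar Y$ of rank one and type $\rE_8$, a smooth or nodal curve $\bar T\in|-K_{\bar Y}|$ contained in $\bar{Y}\reg$, and a crepant birational map $(Y,T)\dashrightarrow(\bar Y,\bar T)$ which restricts to an isomorphism $W\cong\bar{Y}\setminus\bar{T}$.
\end{proposition}
\begin{proof}
Let $r$ be the order of $K_Y+T$ in $\Cl(Y)$, and let $(Y',T')\to(Y,T)$ be the associated $\mu_r$-cover. It is \'etale in codimension one, and $K_{Y'}+T'\sim0$. Apply Lemma \ref{lem:anticanonical} to $(Y',T')$ to get $(Z,T_Z)$. The singular points of $Z$ lie off $T_Z$, so they are Gorenstein and klt, that is, canonical. The points over $y$ have non-solvable local groups. Hence they are of type $\rE_8$.

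Let $E$ be a curve on a surface with canonical singularities which passes through a point of type $\rE_8$ and has negative canonical degree. By adjunction its proper transform $\tilde E$ on the minimal resolution has $\tilde{E}^2\geq -1$. The lattice $\rE_8$ is even and unimodular, so that point contributes at least $2$ to $E^2-\tilde{E}^2$. Thus $E^2\geq 1$.

Run a $K_Z$-MMP. It preserves canonical singularities. By the above inequality, it is an isomorphism near all points of type $\rE_8$, and it cannot end with a fibration over a curve. So it ends with a canonical del Pezzo surface $\bar{Y}$ of rank one. The minimal resolution of $\bar Y$ has $9-K_{\bar Y}^2\leq 8$ exceptional curves. Therefore $K_{\bar{Y}}^2=1$, the surface $\bar{Y}$ is of type $\rE_8$, and exactly one point of $Y'$ lies over $y$.

We claim that $r=1$. The cover is totally ramified over $y$, where it is the local index one cover. So $\det(G_y)=\mu_r$. It follows that $G_y$ is generated by the binary icosahedral group and the scalars $\mu_{2r}$. The binary icosahedral group contains elements of orders $4$, $3$ and $5$. If $2$, $3$ or $5$ divided $r$, respectively, then the product of such an element with a suitable scalar would be a reflection in $G_y$. This is impossible as $\Delta=0$, so $\gcd(r,30)=1$.

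On the other hand, $\mu_r$ acts faithfully on the line $H^0(Z,K_Z+T_Z)$. Taking residues, we see that it acts faithfully on $H^0(T_Z,\omega_{T_Z})$. An automorphism of a smooth curve of genus one acts on this line by a root of unity of order $1$, $2$, $3$, $4$ or $6$. An automorphism of a cycle acts on it by $\pm1$, as the residues at the nodes show. Hence $r=1$.

Let $\bar T\in|-K_{\bar{Y}}|$ be the image of $T_Z$. The map $(Y,T)\dashrightarrow(\bar Y,\bar T)$ is crepant, so $(\bar Y,\bar T)$ is log canonical. The curve $\bar{T}$ misses the singular point, and it is irreducible because $-K_{\bar Y}\cdot\bar T=1$. So it is smooth or nodal.

Every curve contracted by the MMP has positive intersection with the boundary, so its image lies on $\bar T$. Thus $\bar Y\setminus\bar T$ is an affine open subset of $W$. Its complement in $W$ is empty or a divisor. In the latter case, \eqref{eq:finite} gives a nonconstant unit on $\bar Y\setminus\bar T$, contrary to the irreducibility of $\bar{T}$.
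\end{proof}

\section{Del Pezzo surfaces with tigers}\label{sec:tigers}

\subsection{Following the tiger}

The next lemma adapts to any Picard rank the way tigers are used in \cite{KM99}. We contract only curves which meet the tiger, so no new singular points appear away from it.

\begin{lemma}\label{lem:tiger}
Let $(X,\Delta)$ be a del Pezzo orbifold with a tiger. Then there are log canonical pairs $(X,B)$ and $(Y,B_Y)$, crepant birational to each other, and a component $T$ of $B_Y$ with coefficient $1$, with the following properties. We have $B\geq\Delta$ and $K_X+B\equiv0$. The surface $W=Y\setminus T$ is an open subset of $X$. Moreover, writing $\Delta_Y$ for the closure of $\Delta|_W$ in $Y$, one of the following holds.
\begin{enumerate}
\item\label{item:tiger-fib} The pair $(W\reg,\Delta)$ has a fibration with toral general fiber.
\item\label{item:tiger-rk1} We have $\rho(Y)=1$, and $(Y,\Delta_Y,T)$ satisfies \eqref{eq:H}.
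\end{enumerate}
\end{lemma}
\begin{proof}
Since $-(K_X+\Delta)$ is ample, there is $B_0\geq\Delta$ such that $(X,B_0)$ is klt and $K_X+B_0\equiv 0$. A suitable convex combination $B$ of $B_0$ and the divisor from Definition \ref{def:tiger} is log canonical but not klt. Let $T$ be a divisor over $X$ with log discrepancy $0$ for $(X,B)$.

Put $B_\varepsilon=(1-\varepsilon)B+\varepsilon\Delta$ for a small rational $\varepsilon>0$. The pair $(X,B_{\varepsilon})$ is klt, the divisor $-(K_X+B_\varepsilon)$ is ample, and the log discrepancy of $T$ for this pair is less than $1$. If $T$ lies on $X$, put $Y=X$. Otherwise let $Y\to X$ be the extraction of $T$, see \cite[1.39]{Kol13}. In both cases $Y\setminus T$ is open in $X$, and the crepant pullback of $B_\varepsilon$ shows that $Y$ is of Fano type. Let $B_Y$ be the crepant pullback of $B$.

If $\rho(Y)\geq 2$, choose an extremal ray on which $T$ is positive. Assume that its contraction is birational. Then the contracted curve is different from $T$ and meets $T$. So after the contraction, the complement of $T$ is still open in $X$. The contraction is crepant for $(Y,B_Y)$, since $K_Y+B_Y\equiv 0$. We repeat this step until either $\rho(Y)=1$, or $Y$ has a $\P^1$-fibration whose fiber $F$ satisfies $T\cdot F\geq 1$.

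We have $\Delta_Y+T\leq B_Y$. In the fibered case we get $(\Delta_Y+T)\cdot F\leq B_Y\cdot F=2$, so \ref{item:tiger-fib} holds by \eqref{eq:toral}. If $\rho(Y)=1$, then $T$ is ample and $-(K_Y+\Delta_Y+T)\equiv B_Y-\Delta_Y-T$ is nef. The pair $(Y,\Delta_Y+T)$ is log canonical, and it is klt on $W\subseteq X$. So \ref{item:tiger-rk1} holds.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Lemma \ref{lem:tiger}. In case \ref{item:tiger-fib} we use Corollary \ref{cor:criteria}\ref{item:one}. In case \ref{item:tiger-rk1} the open subset $(W,\Delta)$ of $(X,\Delta)$ has no icosahedral points, so we use Theorem \ref{thm:C} and Lemma \ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $X\to X'$ is a birational morphism, then $X\reg$ contains the complement of a finite set in $(X')\reg$. Hence
\begin{equation}\label{eq:blowup}
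\text{if }(X')\reg\text{ is robustly dense, then so is }X\reg.
\end{equation}

\ref{item:A-ht} A dense open subset of $X\reg$ has a fibration with general fiber $\G_m$, $\A^1$ or $\P^1$. In the last case we remove a section. Now Corollary \ref{cor:criteria}\ref{item:one} applies.

\ref{item:A-tiger} Apply Lemma \ref{lem:tiger} with $\Delta=0$. In case \ref{lem:tiger}\ref{item:tiger-fib} we conclude by Corollary \ref{cor:criteria}\ref{item:one}. Consider case \ref{lem:tiger}\ref{item:tiger-rk1}. By Lemma \ref{lem:open} and Theorem \ref{thm:C} we can assume that $K_Y+T\equiv0$ and that $W$ has an icosahedral point. Let $(\bar{Y},\bar T)$ be as in Proposition \ref{prop:E8}. Then $(X,B)$ is crepant birational to $(\bar Y,\bar T)$, and $\bar Y\setminus\bar T\cong W$ is open in $X$.

Since $-K_X$ is ample, $B$ is nonzero. Let $E$ be a component of $B$. Its log discrepancy for $(\bar Y,\bar T)$ lies in $[0,1)$. It is an integer because $K_{\bar Y}+\bar T$ is Cartier, so it is $0$. Therefore, either $E$ is the proper transform of $\bar T$, or $\bar{T}$ is nodal and $E$ is the exceptional divisor $L$ of a weighted blowup from Example \ref{ex:Xab}. Put $X'=\bar Y$ in the first case and $X'=X_{a,b}$ in the second.

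Every prime divisor on $X'$ either meets $W$ or corresponds to $E$. So $X'\dashrightarrow X$ contracts no curve, and its inverse is a morphism $X\to X'$. It is an isomorphism over $W$. By assumption, either $X'=\bar Y$ or $a+b\leq 4$. We have $\height(\bar Y)=1$ by \cite[Remark 4.5]{PP24}, and $\height(X_{a,b})\leq 2$ for $a+b\leq 4$, see Example \ref{ex:Xab}. Thus the claim follows from \ref{item:A-ht} and \eqref{eq:blowup}.

\ref{item:A-all} Run a $K_X$-MMP. If it ends with a fibration over a curve, then $\height(X)=0$ and \ref{item:A-ht} applies. Otherwise it ends with a del Pezzo surface $X'$ of rank one which is not excluded. A birational morphism from $X'$ onto some $X_{a,b}$ is an isomorphism, as both have rank one. So $X'$ satisfies \ref{item:A-tiger}, and we conclude by \eqref{eq:blowup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kappa}]
Run a $(K_Z+D)$-MMP. Since $\bar\kappa(U)=-\infty$, it ends with a dlt Mori fiber space $(Y,T)$, where $T$ is the image of $D$. If the base is a curve, then the induced fibration of $U$ has general fiber $\P^1$ or $\A^1$, and Lemma \ref{lem:A1} applies.

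Otherwise $\rho(Y)=1$ and $-(K_Y+T)$ is ample. The surface $U$ contains the complement of a finite set in $Y\reg\setminus T$. If $T\neq0$, we apply Lemma \ref{lem:open}. If $T=0$, then $Z\to Y$ contracts $D$. So $Y$ is not excluded, and we apply Theorem \ref{thm:A}\ref{item:A-all}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cones}]
We can assume that $\G_m$ acts faithfully. By \cite{Dem88} we have $A=\bigoplus_{n\geq 0}H^0(X,\lfloor nH\rfloor)t^n$ for an ample $\Q$-divisor $H$ on $X=\Proj A$. The quotient orbifold is $(X,\Delta)$, where the $m_i$ are the denominators of the coefficients of $H$. Since $\Spec A$ is klt, $(X,\Delta)$ is a del Pezzo orbifold, see \cite{Kol04}. Its local groups are stabilizers of the $\G_m$-action on a smooth variety, so they are cyclic. By Theorem \ref{thm:B}, the $\Delta$-integral points of $X\reg$ over some $R=\cO_{K,S}$ are dense. Enlarging $K$ and $S$, we can assume that $H$ extends to the model and that $R$ is a principal ideal domain.

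Over $X\reg$, the punctured cone is the relative spectrum of $\bigoplus_{n\in\Z}\cO(\lfloor nH\rfloor)t^n$. Let $P$ be a $\Delta$-integral point off $\Supp H$. Then $P^{*}H$ has integer coefficients, so $P^{*}H=\dv \lambda$ for some $\lambda\in K^{\times}$. For each $u\in R^{\times}$ the rule $ft^n\mapsto f(P)(u\lambda)^n$ takes values in $R$, locally on $\Spec R$. It therefore defines an integral point of the punctured cone over $P$. These points are dense once $R^{\times}$ is infinite.
\end{proof}

\section{Comparison with other results}\label{sec:comparison}

\subsection{Smooth and canonical surfaces}

Potential density on the complement of a smooth plane cubic is due to Beukers \cite{Beu95}. Hassett and Tschinkel \cite{HT01} developed the conic bundle method and applied it to complements of anti-canonical curves in smooth del Pezzo surfaces. Coccia \cite{Coc23} studied the Hilbert property of such complements. Lemma \ref{lem:smooth} belongs to this circle of ideas. What Theorem \ref{thm:C} adds is integrality with respect to the singular points of $W$.

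McKinnon and Zhu \cite{MZ18} solved the puncturing problem for varieties with rational curve sections, such as cones over rational normal curves, and for certain elliptic surfaces. Wei, Xu and Zhu \cite{WXZ24} proved strong approximation results for canonical del Pezzo surfaces of degree at least $4$. Derenthal and Wilsch \cite{DW21} counted points which are integral with respect to singular points of a quartic del Pezzo surface. The last two results are more precise than density, but they concern surfaces from a bounded family. Theorem \ref{thm:A} puts no bound on the index or on the Picard rank, and it is new, to our knowledge, already for the non-canonical surfaces of height $3$ and $4$ from \cite{PP24}.

\subsection{Rational curves and covers}

The geometric counterpart of our results is the theorem of Keel and McKernan \cite{KM99}, extended to all dimensions by Xu \cite{Xu26}. We use these theorems only in Lemma \ref{lem:curves}, and \cite{Xu26} only when $\Delta\neq0$. They do not give density directly, since they give no control of the fields of definition of the curves.

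Combining contractions with covers which are \'etale in codimension one goes back to the reduction to simply connected surfaces in \cite{KM99}. Our covers may also ramify along the boundary, which is why one exists whenever a solvable singular point does. Locally they resemble the iteration of Cox rings of \cite{ABHW18}. On canonical singularities that iteration gives the chain $\rE_7,\rE_6,\rD_4,\rA_1$, ending with a smooth point, and it leaves $\rE_8$ unchanged. For the same reason, the point of type $\rE_8$ on $X_{a,b}$ survives every abelian cover, so that series requires a different idea.

\end{document}
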